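# Constructive Cisinski model structures and the Joyal model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry, and Gambino, Sattler and Szumiło, constructed the Kan–Quillen model structure without excluded middle or choice. We construct, in the same foundations, the Cisinski model structure of every finitary datum on an Eilenberg–Zilber category. In particular, the Joyal model structure exists constructively as a full Quillen model structure. The result holds for presheaves with values in any countably lextensive category with countable products. The products cannot be dropped: the Joyal model structure does not restrict to countable simplicial sets, and it is not finitely generated.

## 1. Introduction

### Previous results

Henry [H2] and Gambino–Sattler–Szumiło [GSS] proved in constructive set theory (CZF) that simplicial sets carry a proper Kan–Quillen model structure. The strongest generalisation known to me is the *effective model structure* of Gambino–Henry–Sattler–Szumiło [GHSS]; see also Hörmann [Hö]. It is a Kan–Quillen structure on simplicial objects in any *countably lextensive* category, meaning one with finite limits and disjoint, pullback-stable countable coproducts.

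Classically, the Kan–Quillen structure is one instance of Cisinski's general existence theorem [C, §1.3]. Constructively, the analogous general results give only *weak* model structures [H1], where factorisations are required just for maps from cofibrant to fibrant objects. Henry leaves open whether Cisinski's theory can be made constructive [H2, Introduction]. He describes a full constructive Joyal model structure as "out of reach at the moment" [H1, §1.1].

### Definitions

A set is *finite*, or *countable*, if it comes with a bijection to some $\{1,\dots,n\}$, or to a decidable subset of $\mathbb N$.

Let $R$ be a Reedy category with countable sets of objects and arrows. Assume:

- Maps in $R_-$ (*degeneracies*) have sections, and parallel degeneracies with the same sections are equal.
- Each object is the target of finitely many maps in $R_+$ and the source of finitely many in $R_-$.

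A presheaf of sets on $R$ is *finite* if it is levelwise finite and generated by finitely many elements. Write $b_r:\partial r\to r$ for the boundary inclusion of a representable.

A **finitary datum** consists of such an $R$ together with:

- a presheaf $I$ of countable sets with a monomorphism $\{0,1\}\to I$, such that every $I\times r$ is finite;
- a countable family $S$ of monomorphisms between finite presheaves.

For an inclusion $i:A\to B$ and $\varepsilon\in\{0,1\}$, put
$$\partial i:\ I\times A\cup\{0,1\}\times B\to I\times B,\qquad e_\varepsilon i:\ I\times A\cup\{\varepsilon\}\times B\to I\times B .$$
Let $\Lambda$ consist of the maps $\partial^k g$, where $k\ge0$ and $g$ is in $S$ or is some $e_\varepsilon b_r$.

Let $\mathcal E$ be countably lextensive and put $\mathcal C=[R^{op},\mathcal E]$. We regard objects of $\mathcal E$, and presheaves of countable sets, as objects of $\mathcal C$. A *complemented inclusion* in $\mathcal E$ is a coproduct inclusion. A map in $\mathcal C$ is:

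- a *cofibration* if it is a levelwise complemented inclusion $A\to B$ and each degeneracy $r\to s$ induces a complemented inclusion $B_s\setminus A_s\to B_r\setminus A_r$;
- a *trivial fibration* if it has the right lifting property against all $T\times b_r$ with $T\in\mathcal E$;
- a *naive fibration* if it has the right lifting property against all $T\times g$ with $T\in\mathcal E$ and $g\in\Lambda$.

A *model structure* consists of the usual two weak factorisation systems, with weak equivalences satisfying 2-out-of-3. The category $\mathcal C$ has finite limits, countable coproducts and pushouts along cofibrations. For $\mathcal E=\mathbf{Set}$ it is complete and cocomplete.

### Results

**Theorem A (CZF).** *Fix a finitary datum, and let $\mathcal E$ be countably lextensive with countable products. Then $\mathcal C$ has a left proper model structure with the cofibrations and trivial fibrations above. Its fibrant objects are the naively fibrant ones. A map with fibrant codomain is a fibration if and only if it is a naive fibration.*

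*For $\mathcal E=\mathbf{Set}$ it is cofibrantly generated, by the boundary inclusions and the trivial cofibrations between countable presheaves.*

Besides $\mathbf{Set}$, one may take for $\mathcal E$ any Grothendieck topos, or topological spaces.

**Theorem B (CZF).** *For $\mathcal E$ as in Theorem A, simplicial objects in $\mathcal E$ carry a left proper model structure with the cofibrations above, whose fibrant objects are exactly the quasi-categories: the $X$ for which $X_n\to X(\Lambda^n_k)$ has a section whenever $0<k<n$. In particular, the Joyal model structure exists constructively.*

**Theorem C (ZFC).** *Suppose that for $\mathcal E=\mathbf{Set}$ every naive fibration of the datum is a fibration. Then the model structure of Theorem A exists for every countably lextensive $\mathcal E$, and its fibrations are the naive fibrations.*

**Theorem D (ZFC).** *There is a map $X\to Y$ of countable simplicial sets such that, in any factorisation $X\to Z\to Y$ into a Joyal trivial cofibration and a Joyal fibration, $Z$ has at least $2^{\aleph_0}$ edges. Moreover:*

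1. *The Joyal trivial cofibrations are not generated by maps between finite simplicial sets.*
2. *The conclusion of Theorem B fails for the countably lextensive category of countable sets.*

Take $R=\Delta$, $I=\Delta^1$ and $S$ the horn inclusions. The naive fibrations are then the Kan fibrations [GSS, §1.3]. Theorem A gives the model structure of [GSS], since the cofibrations and weak equivalences are those of [GSS, §§1.4, 3.3]. Theorem C gives that of [GHSS]. This case has two special features, which fail for general data and which I do not reprove constructively: right properness, and the equality of fibrations with naive fibrations.

Theorem D shows that the finite generators used in those papers cannot give Theorem B. Countable generators normally require an $\omega_1$-long small object argument, which relies on choice. Our main point (Proposition 8) is that **$\omega$ steps suffice, although the generators are not finitely presentable**.

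The homotopy arguments of §3 are standard [C, H1, GSS]. Lemma 6(c) is Smith's argument [Be]. Proposition 5 is in the spirit of Bourke's description of weak equivalences by cone injectivity [Bo]. Proposition 8 has an analogue in Neeman's proof of Brown representability [N].

**Conventions.** Sections 2–8 are in CZF. As in [GSS], existence statements are witnessed by explicit operations, and a member of a class of maps comes with a witness. All recursions in these sections are along $\mathbb N$ with an explicit step, so no choice is used. Categories are locally small, with chosen limits and coproducts.

## 2. Cofibrations

Until §7, $\mathcal E$ is any countably lextensive category. Its slices are again countably lextensive. Call a functor *lextensive* if it preserves finite limits and countable coproducts. Base change $\mathcal E\to\mathcal E/T$ is an example.

Complemented subobjects form Boolean algebras and are stable under pullback. Pushouts along complemented inclusions, and unions of sequences of them, are computed as coproducts. Hence they exist and are stable under pullback.

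An object of $\mathcal E$ is *countable* if it is a complemented subobject of $\coprod_{\mathbb N}1$. Countable objects have complemented diagonals. They are closed under finite limits, countable coproducts and complemented subobjects.

Let $G$ be a countable family of monomorphisms between finite presheaves. A *$G$-cell complex* is a countable composite of pushouts of maps $\coprod_{g\in G}T_g\times g$.

**Lemma 1.**

(a) *Cofibrations are closed under countable coproducts, pushouts, countable composites, pullback along monomorphisms, and retracts.*

(b) *Cofibrant objects are closed under subobjects and finite products. A levelwise complemented inclusion into a cofibrant object is a cofibration. A presheaf of countable objects of $\mathcal E/T$ is cofibrant in $\mathcal C$.*

(c) *The cofibrations are exactly the $\{b_r\}$-cell complexes.*

*Proof.* A degeneracy $\sigma$ has a section $\delta$. So an element $y$ lies in a given subpresheaf if and only if $y\sigma$ does. In particular, $B\setminus A$ is a presheaf on $R_-$.

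This complement is unchanged by pushout. For coproducts and composites it is the coproduct of the complements. Pulling back along a monomorphism pulls back its degeneracy operators. A retract of a monomorphism is a pullback of it along a monomorphism. This proves (a).

For (b), products of complemented inclusions are complemented, and $B_s\setminus A_s\to B_r\setminus A_r$ is a pullback of $B_s\to B_r$. The image of $\sigma^*$ is the equaliser of $1$ and $\sigma^*\delta^*$, which is complemented in the countable case.

For (c), cell complexes are cofibrations by (a) and (b). Conversely, given a cofibration $A\to B$, let $N_s\subseteq B_s\setminus A_s$ be the complement of the finitely many images of nonidentity degeneracies. We claim that
$$B_r\setminus A_r\cong\coprod_{\sigma:r\to s\text{ in }R_-}N_s .$$
The summands are complemented subobjects, and they cover by induction on degree.

For disjointness, let $\sigma\ne\sigma'$. After possibly exchanging them, $\sigma$ has a section $\delta$ with $\sigma'\delta\notin R_+$. Otherwise their targets would have equal degree, all these composites would be identities, and $\sigma,\sigma'$ would have the same sections. An equation $y\sigma=y'\sigma'$ now makes $y=y'\sigma'\delta$ degenerate. This proves the claim.

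Thus $B$ is obtained from $A$ by attaching $N_s\times b_s$ in order of degree. ∎

By (c) and induction on degree, finite presheaves are finite colimits of representables. Call a map between finite presheaves a *finite arrow*. For a finite arrow $g$ and an arrow $f$ of $\mathcal C$, the squares $T\times g\to f$ are therefore represented by a finite limit $\operatorname{Sq}(g,f)\in\mathcal E$.

We use the following compactness property.

> $(*)$ Let $X=\bigcup X_n$ along levelwise complemented inclusions, and let $K$ be finite. Every map $T\times K\to X$ gives a decomposition $T=\coprod T_n$ such that $T_n\times K$ maps into $X_n$. The same holds for squares.

Indeed, decompose $T$ according to the first stage containing the images of the generators of $K$.

The small object argument for $G$ attaches $\coprod_g\operatorname{Sq}(g,f_n)\times g$ at stage $n$. By $(*)$, it factors any map functorially as a $G$-cell complex followed by a map lifting against all $T\times g$. It uses only finite limits and countable coproducts. Hence it commutes with lextensive functors and preserves levelwise countability.

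In particular, cofibrations and trivial fibrations form a weak factorisation system. Write $QX\to X$ for the resulting cofibrant replacement.

Call $\Lambda$-cell complexes *anodyne*, and write $X\to\Phi X$ for the anodyne map to a naively fibrant object given by this construction. Working cell by cell, $e_\varepsilon i$ is anodyne when $i$ is a cofibration, and $\partial i$ is anodyne when $i$ is.

For $f:X\to Y$, factor $X\to Y\to\Phi Y$ functorially as
$$X\longrightarrow E_f\xrightarrow{\ p_f\ }\Phi Y,$$
an anodyne map followed by a naive fibration.

## 3. Weak equivalences between cofibrant objects

A *homotopy* is a map $h:I\times A\to X$, with ends $h_0,h_1$. Let $\simeq$ be the congruence generated by homotopies.

**Lemma 2.** *Let $p:E\to F$ be a naive fibration.*

(a) *Let $A$ be cofibrant, and let $h,k:I\times A\to E$ satisfy $h_0=k_0$ and $ph=pk$. Then there is a homotopy from $h_1$ to $k_1$ that is fibrewise over $F$.*

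(b) *If $E,F$ are cofibrant and naively fibrant and $p$ is a homotopy equivalence, then $p$ is a trivial fibration.*

*Proof.* (a) Lift $e_0(\{0,1\}\times A\to I\times A)$ against $p$. In coordinates $(t,t',a)$, the bottom map is $ph(t,a)$. The top map is $h(t,a)$ on $t'=0$, $k(t,a)$ on $t'=1$, and $h_0(a)$ on $t=0$. Restrict the lift to $t=1$.

Taking $F=1$ shows that single homotopies already form an equivalence relation on maps from a cofibrant to a naively fibrant object.

(b) Let $s'$ be a homotopy inverse. Lifting a homotopy $ps'\simeq1$ gives a section $s\simeq s'$. Take a homotopy $h$ from $sp$ to $1$. Applying (a) to $sph$ and $h$ gives a fibrewise homotopy $H$ from $sp$ to $1$.

Let $(u,v)$ be a square from a cofibration $i$ to $p$. Lift $e_0i$ against $p$, using $H(I\times u)$ and $sv$ on top and the constant homotopy on $v$ below. The end at $1$ solves the square. ∎

Let $W_c$ be the class of maps $f$ between cofibrant objects for which $\Phi f$ is a homotopy equivalence.

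**Lemma 3.** *Among cofibrant objects:*

(a) *$W_c$ satisfies 2-out-of-6, is closed under retracts, and contains the anodyne maps and homotopy equivalences. If $q$ is any trivial fibration, with arbitrary codomain, and $qf$ is a trivial fibration, then $f\in W_c$.*

(b) *$f\in W_c$ if and only if $p_f$ is a trivial fibration.*

(c) *A cofibration lies in $W_c$ if and only if it lifts against all naive fibrations with naively fibrant codomain.*

(d) *$W_c$ is stable under pushout along cofibrations.*

*Proof.* (a) The closure properties follow from functoriality of $\Phi$.

Let $F$ be naively fibrant. An anodyne map $i$ induces a bijection on homotopy classes of maps into $F$, because $i$ and $\partial i$ are anodyne. (Such bijections are given by operations on representatives.) By Yoneda, $f\in W_c$ if and only if $f$ induces such a bijection for every $F$. So $W_c$ contains the anodyne maps and homotopy equivalences. Between naively fibrant objects it consists exactly of the homotopy equivalences.

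If $q$ and $qf$ are trivial fibrations, choose $g$ with $qfg=q$. Two lifts of a map with cofibrant domain through a trivial fibration are homotopic. Hence $fg\simeq1$ and $gf\simeq1$.

(b) By (a), $f\in W_c$ if and only if $p_f\in W_c$. Apply (a) and Lemma 2(b).

(c) Let $i:A\to B$ be a cofibration in $W_c$. By (b), $B\to\Phi B$ lifts to $\ell:B\to E_i$ under $A$. Consider a square from $i$ to a naive fibration with naively fibrant codomain. Extend its bottom map to $\Phi B$, lift against $A\to E_i$, and precompose with $\ell$.

Conversely, the lifting property provides such an $\ell$. Apply 2-out-of-6 to $A\to B\to E_i\to\Phi B$.

(d) By (c), cofibrations in $W_c$ are stable under pushout. The objects $I\times X$ are cylinders. So we have a category of cofibrant objects in Brown's sense. In any such category, pushout along a cofibration preserves weak equivalences [Br, §4, dualised]. The proof is a finite diagram argument. ∎

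## 4. Weak equivalences between arbitrary objects

Call $f$ a *weak equivalence* if $Qf\in W_c$, and write $W$ for this class. By Lemma 3(a), $W$ satisfies 2-out-of-6, is closed under retracts, contains the trivial fibrations, and agrees with $W_c$ on cofibrant objects. A *trivial cofibration* is a cofibration in $W$.

**Lemma 4.**

(a) *If $A$ is cofibrant, the pushout of a weak equivalence $A\to X$ along a cofibration $A\to B$ is a weak equivalence.*

(b) *Every pushout of a trivial cofibration with cofibrant domain is a trivial cofibration.*

(c) *Trivial cofibrations are closed under countable composition.*

*Proof.* For $U\to Y$, write $U'=U\times_YQY$. The map $U'\to U$ is a trivial fibration, so this operation preserves and reflects weak equivalences over $Y$. By Lemma 1(b), $U'$ is cofibrant whenever $U$ is cofibrant or $U\to Y$ is monic.

(a) Take $Y=X\sqcup_AB$. Then $A',B',X'$ are cofibrant, $A'\to B'$ is a cofibration, and $QY=X'\sqcup_{A'}B'$. By Lemma 3(d), $B'\to QY$ is a weak equivalence. Hence so is $B\to Y$.

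(b) Let $A\to B$ be the trivial cofibration, and lift the attaching map $A\to X$ to $QX$. The map $QX\to QX\sqcup_AB$ is a trivial cofibration by Lemma 3(c). By (a), applied to $QX\to X$, the map $QX\sqcup_AB\to X\sqcup_AB$ is a weak equivalence. Conclude by 2-out-of-3.

(c) Take $Y$ to be the union of the sequence $X_n$. The $X_n'$ form a sequence of trivial cofibrations between cofibrant objects, with union $QY$. Apply Lemma 3(c). ∎

In particular, all anodyne maps are trivial cofibrations.

## 5. Finite tests for weak equivalences

**Proposition 5.** *There are countable families of finite arrows $(g_s)$ and $(m_t)$, a function $t\mapsto s(t)$, and componentwise monic squares $g_{s(t)}\to m_t$, all independent of $\mathcal E$, with the following property. A map $f$ between cofibrant objects is a weak equivalence if and only if*
$$\tau(f):\ \coprod_t\operatorname{Sq}(m_t,f)\longrightarrow\coprod_s\operatorname{Sq}(g_s,f)$$
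*has a section.*

*Proof.* By Lemma 3(b), $f\in W$ if and only if
$$\pi(f):\ \coprod_r(E_f)_r\longrightarrow\coprod_r\operatorname{Sq}(b_r,p_f)$$
has a section.

*Step 1: the form of $\pi(f)$.* Let $\mathcal A$ be the category of finite arrows and squares. It has finite colimits. Let $\mathcal F$ be the free completion of $\mathcal A^{op}$ under countable coproducts. Its objects are countable families of finite arrows. A morphism $(h_t)\to(g_s)$ is a function $t\mapsto s(t)$ together with squares $g_{s(t)}\to h_t$.

The category $\mathcal F$ is countably lextensive. Its pullbacks are formed by pulling back index sets and taking pushouts in $\mathcal A$. Each arrow $f$ of $\mathcal C$ therefore gives a lextensive functor
$$\widehat f:\mathcal F\to\mathcal E,\qquad (g_s)\mapsto\coprod_s\operatorname{Sq}(g_s,f).$$

The squares $(\varnothing\to r)\to\mathrm{id}_r$ define an arrow $\gamma$ of $[R^{op},\mathcal F]$, and $\widehat f\gamma\cong f$ by Yoneda. The construction $\pi$ commutes with lextensive functors, so $\pi(f)\cong\widehat f(\pi(\gamma))$. Write $\pi(\gamma)$ as $(h_t)\to(g_s)$. Then $\pi(f)$ is the map
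$$\coprod_t\operatorname{Sq}(h_t,f)\longrightarrow\coprod_s\operatorname{Sq}(g_s,f).$$
This identification is natural in $f$ and compatible with base change.

*Step 2: making the squares monic.* Let $m_t$ be the componentwise mapping cylinder
$$m_t=(I\times g_{s(t)})\sqcup_{\{1\}\times g_{s(t)}}h_t,$$
with $g_{s(t)}$ included at $0$. The projections $m_t\to h_t$ show that $\pi(f)$ factors through $\tau(f)$. It remains to factor $\tau(f)$ through $\pi(f)$.

Fix $t$ and put $s=s(t)$. Passing to the slice over $\operatorname{Sq}(m_t,f)$, it suffices to treat a single square $m_t\to f$. This gives squares $u,u':g_s\to f$ that are homotopic through squares, where $u'$ extends over $h_t$.

The identity of $g_s$ corresponds to a lifting problem $\lambda:b_r\to p_{g_s}$ for some $r$. By naturality, $u$ and $u'$ correspond to $p_u\lambda$ and $p_{u'}\lambda$. The latter has a solution, and we need one for the former.

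Write $g_s:K\to L$ and $f:X\to Y$. Extend the homotopy on $L$ to a homotopy between the two induced maps $\Phi L\to\Phi Y$, using the anodyne map $\partial(L\to\Phi L)$. Then lift $\partial(K\to E_{g_s})$ against $p_f$. This gives a homotopy of squares from $p_u$ to $p_{u'}$, and hence from $p_u\lambda$ to $p_{u'}\lambda$.

Together with the solution at $1$, this homotopy is a lifting problem of $e_1b_r$ against $p_f$. Solve it and restrict to $0$. ∎

Step 2 allows us to build countable approximations without identifying elements. This matters because equality in the object being approximated may be undecidable.

## 6. Countable trivial cofibrations

A *countable inclusion over $T$* is a levelwise complemented inclusion between presheaves of countable objects of $\mathcal E/T$. Forgetting $T$ makes it a cofibration between cofibrant objects of $\mathcal C$. For example, $\coprod_rT_r\times b_r$ is a countable inclusion over $\coprod_rT_r$.

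Let $J$ be the class of countable inclusions $j$, over any $T$, equipped with a section of $\tau(j)$ computed in $\mathcal E/T$. We regard these as maps of $\mathcal C$.

**Lemma 6.**

(a) *Maps in $J$ are trivial cofibrations.*

(b) *Every square from a countable inclusion $i$ to a weak equivalence $w$ factors as $i\to j\to w$ with $j\in J$.*

(c) *Every trivial cofibration is a retract, under its domain, of a countable composite of pushouts of maps in $J$. Trivial cofibrations are stable under all pushouts.*

*Proof.* (a) Let $j:A\to B$ lie over $T$. Proposition 5 and Lemma 3(b), applied in $\mathcal E/T$, give maps $A\to B\to E_j\to\Phi B$ whose two consecutive composites are anodyne. They remain anodyne after forgetting $T$. Apply 2-out-of-6.

(b) Write $w:X\to Y$ and put
$$\widetilde w:\ Q(X\times_YQY)\to QY. \tag{1}$$
This is a weak equivalence between cofibrant objects. The domain and codomain of $i$ are cofibrant, so the square lifts to $\widetilde w$. We may therefore assume that $\tau(w)$ has a section $\theta$. This survives base change. Replacing $\mathcal E$ by $\mathcal E/T$, we may also assume $T=1$.

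We construct arrows between levelwise countable presheaves
$$i=j_0\to j_1\to j_2\to\cdots\to w.$$
Given $j_n\to w$, consider
$$\coprod_s\operatorname{Sq}(g_s,j_n)\to\coprod_s\operatorname{Sq}(g_s,w)\xrightarrow{\theta}\coprod_t\operatorname{Sq}(m_t,w).$$
This decomposes the source into countable objects $U_t\subseteq\operatorname{Sq}(g_{s(t)},j_n)$. Obtain $j_{n+1}$ by attaching $\coprod_tU_t\times(g_{s(t)}\to m_t)$ to $j_n$ in the arrow category. The section $\theta$ supplies $j_{n+1}\to w$.

Both components of $j_n\to j_{n+1}$ are levelwise complemented inclusions. So the union $j_\infty$ exists and is levelwise countable. By $(*)$ and the construction, $\tau(j_\infty)$ has a section. Thus $j_\infty\in W$.

Factor $j_\infty$ as a cofibration $j$ followed by a trivial fibration, using the small object argument. Then $j$ is a countable inclusion and a weak equivalence, so $j\in J$. Since $i$ is a cofibration, the square $i\to j_\infty$ lifts to $j$.

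(c) Let $w_0:X_0\to Y$ be a trivial cofibration. Given $w_n:X_n\to Y$ in $W$, factor the universal square
$$\coprod_r\operatorname{Sq}(b_r,w_n)\times b_r\to w_n$$
through some $j\in J$. Attach $j$ to $X_n$ to obtain $w_{n+1}:X_{n+1}\to Y$. This lies in $W$ by Lemma 4(b) and 2-out-of-3.

By $(*)$, the map $X_\infty\to Y$ is a trivial fibration. Lifting $w_0$ against it exhibits $w_0$ as a retract of $X_0\to X_\infty$.

Any pushout of $w_0$ is then a retract of another countable composite of pushouts of maps in $J$. It is a trivial cofibration by Lemma 4(b,c). ∎

## 7. Proof of Theorem A

Assume now that $\mathcal E$ has countable products. They are used only in the next lemma.

**Lemma 7.** *For every $f:X\to Y$ there is a square $j_f\to f$, with $j_f\in J$, through which every square from a map in $J$ to $f$ factors.*

*Proof.* All slices of $\mathcal E$ have countable limits. A countable object of $\mathcal E/T$ has the form $C=\coprod_nC_n$, with $C_n\subseteq T$ complemented. It is exponentiable:
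$$V^C=\prod_n\big((V\times_TC_n)\sqcup(T\setminus C_n)\big),$$
where the product is taken over $T$. By changing the base, we can thus universally adjoin countably many maps out of countable objects. Using equalisers, we can universally impose countably many equations between such maps.

Start with the base $\prod_{(r,n)}(1\sqcup1\sqcup1)$, indexed by $r\in R$ and $n\in\mathbb N$. It classifies families of complemented subobjects $A_r\subseteq B_r\subseteq T\times\mathbb N$. Successively adjoin, with the necessary equations:

1. operators making $j:A\to B$ an inclusion of presheaves;
2. a section of $\tau(j)$, whose codomain is countable;
3. maps $A_r\to X_r$ and $B_r\to Y_r$ forming a square $j\to f$.

Let $j_f\to f$ be the resulting universal square. Any square from a member of $J$ to $f$ is a base change of it, and so factors through it. ∎

Call $f$ a *fibration* if $j_f\to f$ has a diagonal filler. By Lemmas 7 and 6, this is equivalent to lifting against all of $J$, and to lifting against all trivial cofibrations.

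**Proposition 8.** *Every map $X\to Y$ factors as a trivial cofibration followed by a fibration.*

*Proof.* Put $Z_0=X$. Given $f_m:Z_m\to Y$, obtain $Z_{m+1}\to Y$ by attaching $j_{f_m}$. Then:

> (†) Every lifting problem from a map in $J$ to $Z_m\to Y$ has a solution in $Z_{m+1}$.

Let $Z=\bigcup_mZ_m$. By Lemma 4, each $Z_m\to Z$ is a trivial cofibration. We show that $Z\to Y$ is a fibration. From now on all objects and maps are over $Y$.

Let $A\to B$ be a trivial cofibration and let $u_0:A\to Z$ be a map. It need not factor through any $Z_m$. By Lemma 1(c), write $B=\bigcup_kB^k$, where $B^0=A$ and each $B^k\to B^{k+1}$ is a pushout of a map $\coprod_rT_r\times b_r$.

We recursively construct maps $u_k:B^k\to Z$, each extending the previous one. Along with them we construct a weak equivalence $w_k:Z\to P_k$ and a map $v_k:B\to P_k$ such that
$$v_k|_{B^k}=w_ku_k. \tag{2}$$
Start with the pushout $P_0=Z\sqcup_AB$, using Lemma 6(c). Suppose stage $k$ has been constructed.

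*Step 1: cover the next cells by maps in $J$.* By $(*)$, the map $\coprod_rT_r\times b_r$ is a coproduct of countable inclusions $i_m$, where the attaching map of $i_m$ is sent by $u_k$ into $Z_m$. By (2), $v_k$ gives a square from $i_m$ to the weak equivalence $Z_m\to Z\to P_k$. Factor this square through some $j_m\in J$, by Lemma 6(b).

Let $Z'$ be obtained by attaching all the $j_m$ to $Z$. Then $Z\to Z'$ is a trivial cofibration. The factorisations give maps
$$u':B^{k+1}\to Z',\qquad g:Z'\to P_k,$$
extending $u_k$ and $w_k$ respectively, with $gu'=v_k|_{B^{k+1}}$. By 2-out-of-3, $g\in W$.

By (†), the inclusion $Z\to Z'$ has a retraction $\rho$. Put $u_{k+1}=\rho u'$. This extends $u_k$.

*Step 2: restore (2).* Factor $g$ as a cofibration $c:Z'\to P'$ followed by a trivial fibration $P'\to P_k$. Then $c$ is a trivial cofibration. Since $B^{k+1}\to B$ is a cofibration, $v_k$ lifts to $v':B\to P'$ with $v'|_{B^{k+1}}=cu'$.

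Let $w_{k+1}:Z\to P_{k+1}$ be the pushout of $c$ along $\rho$. It is a weak equivalence by Lemma 6(c). Let $v_{k+1}$ be $v'$ followed by $P'\to P_{k+1}$. Then
$$v_{k+1}|_{B^{k+1}}=w_{k+1}\rho u'=w_{k+1}u_{k+1}.$$

This completes the recursion. The union of the $u_k$ is the required lift $B\to Z$. ∎

**The model structure.** Trivial cofibrations and fibrations are closed under retracts. By Proposition 8 they form a weak factorisation system. Trivial fibrations are fibrations and weak equivalences. Conversely, factor a fibration in $W$ as a cofibration followed by a trivial fibration. The cofibration is trivial, so the fibration is a retract of the trivial fibration.

Fibrations are naive fibrations, since anodyne maps are trivial cofibrations. A naive fibration with naively fibrant codomain lifts against $J$ by Lemma 3(c). This identifies the fibrant objects and the fibrations into them.

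For $\mathcal E=\mathbf{Set}$, every map in $J$ is the coproduct of its fibres, which are members of $J$ over $1$. Up to isomorphism these form a set, since they are coded by functions $\mathbb N\to\mathbb N$. This gives cofibrant generation.

**Left properness.** Let $A\to B$ be a cofibration and $A\to X$ a weak equivalence. Put $A'=A\times_BQB$ and $B^*=A\sqcup_{A'}QB$. Then $A'\to QB$ is a cofibration between cofibrant objects, and $A'\to A$ is a trivial fibration.

By Lemma 4(a), both $QB\to B^*$ and $QB\to X\sqcup_AB^*$ are weak equivalences. In particular, $B^*\to B$ is a weak equivalence between cofibrant objects of $A/\mathcal C$.

The functor $X\sqcup_A-$ preserves trivial cofibrations. By Ken Brown's lemma, it preserves weak equivalences between cofibrant objects. Hence $QB\to X\sqcup_AB$ is a weak equivalence, and so is $B\to X\sqcup_AB$. This proves Theorem A. ∎

## 8. Proof of Theorem B

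Take $R=\Delta$, and let $S$ be the inner horn inclusions. Let $I$ be generated by an edge $f:0\to1$, two edges $g,h:1\to0$, and triangles witnessing $gf=1_0$ and $fh=1_1$.

By Theorem A, it suffices to show that every quasi-category $X$ is naively fibrant. Applying the functors $\mathcal E(T,-)$ reduces this to simplicial sets. We need two facts due to Joyal (for (i) see [J]; for the pairing in (ii) compare [M]). We include proofs to show that they are constructive. The usual calculus of the homotopy category uses only inner horn fillers in dimensions 2 and 3.

**(i)** *A horn $\Lambda^d_0\to X$, with $d\ge2$ and invertible first edge, has a filler.*

The slice projections
$$C'=X_{/\Delta^{d-2}}\longrightarrow C=X_{/\partial\Delta^{d-2}}\longrightarrow X$$
lift against $\Lambda^m_k\to\Delta^m$ for $0<k\le m$. This follows from the identity
$$(\Lambda^m_k\star\Delta^l)\cup(\Delta^m\star\partial\Delta^l)=\Lambda^{m+l+1}_k.$$
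The horn amounts to an edge $e:x\to y$ of $C$ and a lift $\tilde x\in C'$ of $x$. We must lift $e$ with source $\tilde x$.

The image of $e$ in $X$ is invertible. Lifting a $\Lambda^2_2$ gives $e'$ with $ee'=1$ in the homotopy category of $C$. The same argument gives $e'$ a right inverse. Hence $e'e=1$, witnessed by a triangle. Lift $e'$ to $C'$ with target $\tilde x$. Then lift this triangle along $\Lambda^2_2$, with degenerate long edge. Its first edge is the required lift.

**(ii)** *Let $0\le k<m$, and assume $n\ge1$ if $k=0$. The inclusion*
$$\Lambda^m_k\times\Delta^n\cup\Delta^m\times\partial\Delta^n\subseteq\Delta^m\times\Delta^n$$
*is obtained by filling finitely many horns. Each is inner or, only when $k=0$, is a $\Lambda^d_0$ with $d\ge2$ and first edge $(0,0)\to(1,0)$.*

The missing nondegenerate simplices are the chains in $[m]\times[n]$ that project onto $[n]$ and whose first projection contains $[m]\setminus\{k\}$. For such a chain, let $j$ be least such that $(k+1,j)$ occurs. Pair the chains by inserting or deleting $(k,j)$. Attach the pairs in order of increasing dimension, then decreasing $j$.

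Consider the larger chain of a pair. Deleting $(k+1,j)$ gives a chain that is not missing or has larger $j$. Deleting a vertex other than $(k,j)$ and $(k+1,j)$ gives a chain that is not missing or is the larger member of a pair of lower dimension. All these faces are already present. So the pair is attached along the horn at $(k,j)$.

This vertex is never last. If it is first, then $k=j=0$, and the dimension is at least 2 because $n\ge1$. This proves (ii).

**Conclusion.** For $g\in S$, the map $\partial^lg$ is the pushout product of an inner horn with a monomorphism of finite simplicial sets. So $X$ has the extension property for it, by (ii).

The inclusion $\{\varepsilon\}\to I$ is obtained by attaching $f$ along a one-dimensional horn, then filling a $\Lambda^2_0$ with first edge $f$ and a $\Lambda^2_2$ with last edge $f$. Let $n\ge1$. By (ii) and its dual, $e_\varepsilon b_{[n]}$ is built from inner horns and from outer horns whose distinguished edge is $f\times\{0\}$ or $f\times\{n\}$. These edges become invertible in $X$, since the map is already defined on $I\times\partial\Delta^n$. So (i) and its dual give the extension. For $n=0$, use the retraction $I\to\{\varepsilon\}$.

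Thus $X$ has the extension property for $e_\varepsilon i$ whenever $i$ is a monomorphism of finite simplicial sets. This includes $e_\varepsilon\partial^lb_{[n]}\cong\partial^le_\varepsilon b_{[n]}$. ∎

## 9. Proof of Theorem C

From now on we work in ZFC. It suffices to show that a naive fibration $w\in W$ is a trivial fibration. The retract argument then makes every trivial cofibration a retract of an anodyne map. This gives the model structure, and left properness follows as in §7.

The map $\widetilde w$ of (1) is again a naive fibration in $W$, and every square $T\times b_r\to w$ lifts to it. So assume that $w$ has cofibrant domain and codomain.

Enlarge the tests of Proposition 5 by adding each $g:K\to L$ in $\Lambda$ as a new $g_s$, with the single square $g\to\mathrm{id}_L$. For maps between cofibrant objects, the enlarged test map has a section exactly for the naive fibrations in $W$. Index the $g_s$ by natural numbers.

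Fix $r$. Define a countably branching tree whose nodes are sequences of finite arrows $b_r=j_0\to\dots\to j_n$. To obtain a child, consider the finitely many squares $g_s\to j_n$ with $s\le n$. For each of them, choose a $t$ with $s(t)=s$ and attach $m_t$. Call a node *solved* if $b_r\to j_n$ has a diagonal filler.

The union along an infinite branch passes all the tests in $\mathbf{Set}$. By hypothesis it is a trivial fibration. The resulting filler occurs at a finite stage. Hence every infinite branch contains a solved node, and the tree of unsolved nodes is well founded.

We show by well-founded induction that, for every node and every square $T\times j_n\to w$, the restriction $T\times b_r\to w$ has a filler. This is clear at solved nodes. At any other node, the section of the test map of $w$ decomposes $T$ into countably many summands. On each summand the square extends to a child. The fillers given by induction assemble over $T$.

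At the root, this says that $w$ is a trivial fibration. ∎

## 10. Proof of Theorem D

We use the following standard facts from [L, §§2.1.4, 2.4.6, 4.1]. Write $K^\triangleleft=\Delta^0\star K$.

- A map $K\to L$ over $V$ is a *covariant equivalence* when $V\sqcup_KK^\triangleleft\to V\sqcup_LL^\triangleleft$ is a Joyal equivalence. Left anodyne maps are examples. So are weak homotopy equivalences lying over one vertex of $V$.
- The nerve of an inclusion of posets $P'\subseteq P$ is left anodyne if every $\{y\in P':y\le x\}$ is weakly contractible.
- An inner fibration between quasi-categories that lifts equivalences is a Joyal fibration.

### The map

Let $D$ be the category generated by $\rho:b\to z$ and $\iota_0,\iota_1:z\to b$, subject to $\rho\iota_0=\rho\iota_1=1_z$. Let $D'$ be its quotient by $\iota_0=\iota_1$. Let $K$ be the one-dimensional simplicial set
$$\cdots\to b_2\to b_1\to b_0\to z_0.$$
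For $\alpha\in\{0,1\}^{\mathbb N}$, map $K$ to the nerve $ND$ by sending $b_{n+1}\to b_n$ to $\iota_{\alpha(n)}\rho$ and $b_0\to z_0$ to $\rho$. The composite to $ND'$ is independent of $\alpha$. Put
$$X=ND\sqcup_{\{z_0\}}\{z_0\}^\triangleleft,\qquad X_\alpha=ND\sqcup_KK^\triangleleft,\qquad Y=ND'\sqcup_KK^\triangleleft.$$
These are countable, and the composite $X\to X_\alpha\to Y$ is independent of $\alpha$.

*Each $X\to X_\alpha$ is a Joyal trivial cofibration.* Let $P$ be the linear order
$$\cdots\to b_1\to z_1\to b_0\to z_0.$$
Extend $K\to ND$ to $NP$ by sending $b_n\to z_n$ to $\rho$ and $z_{n+1}\to b_n$ to $\iota_{\alpha(n)}$. Let $P_b$ consist of the $b_n$ and $z_0$, and let $P_z$ consist of the $z_n$.

The spine inclusion $K\to NP_b$ is inner anodyne. Both $NP_b\to NP$ and $NP_z\to NP$ are left anodyne. The map $\{z_0\}\to NP_z$ is a weak homotopy equivalence lying over the vertex $z$. By 2-out-of-3, $\{z_0\}\to K$ is a covariant equivalence over $ND$, as required.

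Now suppose $X\to Z\to Y$ is a factorisation in which $X\to Z$ is a Joyal trivial cofibration and $Z\to Y$ lifts against every $X\to X_\alpha$.

Write $a$ for the cone point. In $Y$, let $e_n$ be the edge $(a,b_n)$ and let $\sigma_n$ be the triangle $(a,b_{n+1},b_n)$. Let $E_n$ be the set of edges of $Z$ over $e_n$. Lifts $X_\alpha\to Z$ give edges $x_n^\alpha\in E_n$. We show that the $x_0^\alpha$ are pairwise distinct.

Let $\mathcal B=(D')^\triangleleft$, with initial object $a$. There is an evident map $Y\to N\mathcal B$. Extend the inclusion $X\to N(D^\triangleleft)$ to $q:Z\to N(D^\triangleleft)$. The two resulting maps $Z\to N\mathcal B$ agree on $X$, so they are naturally isomorphic. They are equal because $\mathcal B$ has no nonidentity isomorphisms.

Consequently, $q$ sends every edge over $1_b$ to $1_b$. For a triangle $v$ over $\sigma_n$, define $i(v)\in\{0,1\}$ by $q(d_0v)=\iota_{i(v)}\rho$.

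### A cochain complex

For $V\to N\mathcal B$, let $C^k(V)$ consist of the functions $V_k\to\mathbb F_2$ supported on nondegenerate simplices whose first vertex lies over $a$ and whose last vertex lies over $b$. For a simplex $v$ with these endpoints, set
$$\delta c(v)=\sum_ic(d_iv),$$
omitting the last term unless the last edge of $v$ lies over $1_b$.

This is the normalised Hochschild–Mitchell complex of the bimodule that is $\mathbb F_2$ at $(a,b)$ and zero elsewhere, with nonidentity arrows acting by zero. This is a bimodule because neither $1_a$ nor $1_b$ is a composite of nonidentity arrows.

**Claim 1.** *A 2-cocycle on $Z$ that vanishes on $X$ is a coboundary.*

The functors of 1-cochains and of 2-cocycles send colimits to limits. They are therefore represented by simplicial sets $L$ and $M$ over $N\mathcal B$, and $\delta$ is a map $L\to M$.

For an inner horn over $N\mathcal B$, the restriction $C^*(\Delta^m)\to C^*(\Lambda^m_k)$ is surjective. Its kernel is either zero or the acyclic complex $\mathbb F_2\xrightarrow{1}\mathbb F_2$. Hence $L\to M$ and $M\to N\mathcal B$ are inner fibrations.

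The quasi-category $M$ has the same vertices and edges as $N\mathcal B$, so its equivalences are degenerate. Thus $L\to M$ is a Joyal fibration. Lift $X\to Z$ against it, using the zero cochain on $X$. This proves Claim 1.

Call $\varphi:E_n\to\mathbb F_2$ *invariant* if, for every triangle over a degeneracy of $e_n$, it takes the same value on the two edges over $e_n$.

**Claim 2.** *Given invariant $\varphi_0,\varphi_1$ on $E_{n+1}$, there is an invariant $\psi$ on $E_n$ such that $\psi(d_1v)=\varphi_{i(v)}(d_2v)$ for every triangle $v$ over $\sigma_n$.*

Define $c(v)=\varphi_{i(v)}(d_2v)$ for $v$ over $\sigma_n$, and $c=0$ elsewhere. We check that $c$ is a cocycle.

A 3-simplex with a face over $\sigma_n$ lies over a degeneracy $s_j\sigma_n$. Exactly its faces $d_j$ and $d_{j+1}$ lie over $\sigma_n$, and both occur in the formula for $\delta$. For $j=0,1$, their first edges are two sides of a triangle over a degeneracy of $e_{n+1}$. For $j=2$, their first edges coincide. Their last edges coincide for $j=0$. For $j=1,2$, their last edges have the same image under $q$, since $q$ sends edges over $1_b$ to $1_b$. In every case the two terms cancel.

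By Claim 1, $c=\delta\psi$ for a 1-cochain $\psi$. On triangles over degeneracies of $e_n$, this equation says that $\psi|_{E_n}$ is invariant. On a triangle $v$ over $\sigma_n$, it reads $c(v)=\psi(d_1v)$. This proves Claim 2.

### Conclusion

Fix $n$. Apply Claim 2 to the constants $\varphi_0=0$ and $\varphi_1=1$. We obtain an invariant $\psi_n$ with $\psi_n(x_n^\alpha)=\alpha(n)$ for all $\alpha$.

Now descend from $n$ to $0$, each time taking both $\varphi_0$ and $\varphi_1$ to be the function just obtained. This yields a function on $E_0$ that sends $x_0^\alpha$ to $\alpha(n)$ for all $\alpha$. Since $n$ was arbitrary, $x_0^\alpha$ determines $\alpha$. Thus $Z$ has at least $2^{\aleph_0}$ edges.

For (1), there are only countably many maps between finite simplicial sets up to isomorphism. The small object argument for any set of them would produce a countable $Z$.

For (2), suppose countable simplicial sets had a model structure with the monomorphisms as cofibrations and the quasi-categories as fibrant objects. Products with the nerve of the free isomorphism would be cylinders. So the weak equivalences would be the maps inducing bijections on the resulting homotopy classes of maps into countable quasi-categories. These are the Joyal equivalences, because filling inner horns gives countable fibrant replacements. Factoring $X\to Y$ would then give a countable $Z$ with the two properties assumed above, a contradiction. ∎
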